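\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\VF}{\mathrm{VF}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\RES}{\mathrm{RES}}
\newcommand{\ACVF}{\mathrm{ACVF}}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\G}{\Gamma}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Ww}{\mathcal W}
\newcommand{\Ff}{\mathcal F}
\newcommand{\LL}{\mathbb L}
\newcommand{\Nn}{\mathbb N}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\kk}{\mathbf k}
\newcommand{\be}{\mathbf e}
\newcommand{\bp}{\mathbf p}
\newcommand{\Isp}{\mathrm{I_{sp}}}
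\newcommand{\Ke}{K_+^{\mathrm{eff}}}

\title{A short proof of the Hrushovski--Kazhdan isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hrushovski and Kazhdan computed the Grothendieck semiring of a V-minimal valued field in terms of the sort $\RV$. We give a short proof of their theorem, starting from the axioms. It needs no Jacobian property and no factorization of definable bijections. We also derive the description by residue field and value group, and show that over a base with non-divisible value group it requires one further family of relations.
\end{abstract}

\maketitle

\section{Introduction}

The Euler characteristic of a real semi-algebraic set can be computed one coordinate at a time. Once the order of the coordinates is known to be irrelevant, invariance under a definable bijection follows by computing the Euler characteristic of its graph in two ways \cite[Ch.~4]{D}. We show that the main theorem of \cite{HK}, which determines all additive invariants of definable sets in a valued field, has a proof of the same shape.

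\subsection{The logical setting}
Let $T$ be a complete theory expanding $\ACVF$, the theory of algebraically closed nontrivially valued fields of residue characteristic $0$. The field is $\VF$, the maximal ideal $\Mm$, the residue field $\kk$ and the value group $\G$. Put $\RV=\VF^\times/(1+\Mm)$ and $\RV_0=\RV\cup\{0\}$, and let $\rv:\VF\to\RV_0$ be the quotient map. We write $v$ for the valuation on both $\VF$ and $\RV$. Points count as closed balls. When no parameters are mentioned, ``definable'' and ``algebraic'' mean over $\emptyset$.

Throughout, $T$ is \emph{V-minimal} in the sense of \cite[\S3.4]{HK}. That is, in every model:
\begin{itemize}
\item[(V0)] Subsets of $\VF$ definable with parameters are Boolean combinations of balls.
\item[(V1)] Subsets of $\RV^m$ definable with parameters are so definable in $\ACVF$.
\item[(V2)] A chain of closed balls definable with parameters has a common point.
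\item[(V3)] For $A\subset\VF$, a closed ball algebraic over $A$ has a point algebraic over $A$.
\end{itemize}
These axioms pass to the theory $T_E$ obtained by naming a set $E\subset\VF$.

Call $T$ \emph{effective} if every algebraic ball has an algebraic point. By taking averages, this agrees with the definition in \cite{HK}. Two definable sets are \emph{effectively isomorphic} if they are in $E$-definable bijection whenever $T_E$ is effective. It is enough to consider $E\subset\VF$, since the definable field elements of an effective base again form one. If $T$ is effective, as $\ACVF$ over any base field is, this is ordinary definable isomorphism.

\subsection{The Grothendieck semiring of definable sets}
Let $\VF[n]$ consist of the definable $X\subset\VF^n\times\RV^m$ with finite fibers over $\VF^n$. Their effective isomorphism classes form a semigroup $\Ke\VF[n]$. The union over $n$ is a filtered semiring $\Ke\VF$.

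Let $\RV[n]$ consist of the definable pairs $(U,f)$ with $U\subset\RV^m$ and $f:U\to\RV^n$ finite-to-one. An isomorphism is any definable bijection of the sets $U$. The classes $[U]_n$ generate the graded semiring $K_+\RV[*]=\bigoplus_nK_+\RV[n]$. Put
\[
\LL(U,f)=\{(x,u)\in\VF^n\times U:\rv(x)=f(u)\}.
\]
Let $\be=[\{1\}]_1$ and $\bp=[\RV^{>0}]_1$, where $\RV^{>0}=\{\xi\in\RV:v(\xi)>0\}$. Let $\Isp$ be the semiring congruence generated by $\be\sim1+\bp$.

\begin{thm}[{\cite[Theorem 8.8]{HK}}]\label{main}
For any V-minimal $T$, the map $\LL$ induces an isomorphism of semirings
\[
K_+\RV[*]/\Isp\longrightarrow\Ke\VF ,
\]
which takes the part of degree $\le n$ onto $\Ke\VF[n]$.
\end{thm}

\subsection{Generalized varieties and polyhedra}
Let $\RES[n]$ consist of the objects of $\RV[n]$ with $v(U)$ finite. Let $\G_0$ be the group of definable elements of $\G$, and $\Lambda\subset\G_0$ the group of values of definable elements of $\RV$. For $\ACVF$ over a field, $\Lambda$ is the value group of that field and $\G_0=\Qq\otimes\Lambda$.

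Let $\G[n]$ consist of the finite disjoint unions of definable subsets of $\G^n$, with the bijections that are piecewise in $GL_n(\Zz)\ltimes\Lambda^n$. The finite objects form $\G^{\rm fin}[n]$. Sending $[X]\otimes[Y]$ to $[X\times v^{-1}(Y)]$ defines a graded homomorphism
\[
\mathcal S:=K_+\RES[*]\otimes_{K_+\G^{\rm fin}[*]}K_+\G[*]\longrightarrow K_+\RV[*].
\]
Let $J$ be the congruence on $\mathcal S$ generated by the relations
\[
[X]\otimes[Y]\sim[X]\otimes[Y+\beta],
\]
where $Y\subset\G^r$, $\beta\in\G_0^r$, and there is a definable map $X\to v^{-1}(\beta)$.

\begin{thm}\label{tensor}
The homomorphism $\mathcal S\to K_+\RV[*]$ is surjective with kernel $J$. Hence $\LL:\mathcal S\to\Ke\VF$ is surjective, and its kernel is generated by $J$ and $[1]_1\sim[1]_0+[(0,\infty)]_1$.
\end{thm}

If $\Lambda=\G_0$ then $J$ is trivial, and we recover the form of the theorem in the introduction of \cite{HK}. There, and in \cite[\S10.1]{HK}, it is stated without $J$ over any base. Example~\ref{ex} shows that $J$ cannot be omitted over $\mathbb C((t))$. Theorem~\ref{main} is not affected. For other effects of non-divisibility on rings of polyhedra see \cite[\S3.5]{N}. The companion theorems of \cite{HK} on volume forms are not treated here.

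\subsection{Earlier proofs}
Yin \cite{Y1,Y2} gave a detailed proof of Theorem~\ref{main} for $\ACVF$. Stout and Vermeulen \cite{SV} extended it to effective $1$-h-minimal theories, building on \cite{CHR}; theirs is the closest recent treatment. In \cite{HK} and \cite{SV}, invariance under bijections is first proved in dimension one. It is then carried to higher dimension by a Fubini theorem and a reduction to maps that move a single coordinate. The Fubini theorem of \cite{HK} rests on the Jacobian property, $\rv(g(x)-g(x'))=\lambda\rv(x-x')$ on suitable balls.

The present proof differs in three places.
\begin{enumerate}
\item For Fubini's theorem we only need that functions of one variable take discs to discs. We deduce this directly from the fact that balls without algebraic points cannot be split using parameters from $\RV$.
\item Invariance under bijections, in all dimensions including one, is Fubini's theorem for the graph. So we need no special bijections, no calculus of blowups, no reduction to unary maps and no dimension theory in $\VF$.
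\item To lift bijections from $\RV$ it is enough to lift points. No smoothness is involved, since a lift between balls without algebraic points is automatically bijective.
\end{enumerate}

Several ideas are borrowed. The graph argument is that of \cite{D}. Bicells come from \cite{CL}, and are the $2$-cells of \cite{HK}. Averaging, transitive sets (our atoms), lifting by polynomials and the enlargement to an effective base come from \cite{HK}. Proposition~\ref{closed} is in \cite[\S3]{HK}, where it is derived from \cite{HHM}; we give a different proof. Corollary~\ref{prep} is the property called $0$-h-minimality in \cite{CHR}, where images of balls are also studied. The lifting of points over arbitrary field parameters is the notion of effectivity in \cite{SV}. We use no result of these papers without proof.

\subsection{Course of the paper}
\S\ref{s2} lists the classical facts we quote and introduces dimension in $\RV$. In \S\ref{s3} and \S\ref{s4} we decompose definable sets into discs, and obtain the surjectivity of $\LL$. \S\ref{s5} treats functions of one variable and plane sets. \S\ref{s6} shows that $\LL$ is well defined, and \S\ref{s7} constructs its inverse. Theorem~\ref{main} is assembled in \S\ref{s8}, and Theorem~\ref{tensor} is proved in \S\ref{s9}.

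\section{First order preliminaries}\label{s2}

\subsection{Conventions}
We work in a large saturated model. The letters $A,B$ denote small subsets of $\VF\cup\RV_0$, and $M$ a small model. A set is \emph{$A^+$-definable} if it is definable over $A$ and finitely many further elements of $\RV$.

We use compactness in the usual way: objects definable over each point of a definable set can be chosen uniformly. Also, a small type-definable set is finite.

The average of a finite subset of a ball lies in the ball. Hence an $A$-definable ball with a point algebraic over $A$ has an $A$-definable point.

We quote three classical results.
\begin{itemize}
\item $\ACVF$ is model complete \cite{R}.
\item In $\ACVF$, an $M$-definable subset of $\RV^m$ is definable over $\RV(M)$ in the sequence of groups $\kk^\times\to\RV\to\G$, equipped with the addition of $\kk$ and the order of $\G$ \cite{B,F}.
\item Divisible ordered abelian groups eliminate quantifiers and imaginaries.
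\end{itemize}
By (V1) the second holds for $T$ as well. The sequence splits abstractly, since $\kk^\times$ is divisible. It follows that $\G$ is a pure ordered group, hence o-minimal. It also follows that for $\alpha\in\G^m$, any subset of $v^{-1}(\alpha)\times\G^r\subset\RV^m\times\G^r$ definable with parameters is a finite union of rectangles. We call this \emph{orthogonality}.

\subsection{Dimension in $\RV$}
Each fiber of $v:\RV\to\G$, with $0$ added, is a line over $\kk$. A \emph{relation} satisfied by $z\in\RV^m$ is an equation
\[
\sum_{\nu\in S}c_\nu z^\nu=0,
\]
where the \emph{support} $S\subset\Nn^m$ is finite and nonempty, $c_\nu\in\RV$, and all terms have the same valuation.

\begin{lem}\label{rel}
A tuple $z$ satisfies a relation with coefficients in $M$ iff $z_i\in\acl(Mz_{<i})$ for some $i$. Algebraic closure on $\RV$ has the exchange property over any $A$.
\end{lem}

\begin{proof}
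Let $i$ be least such that $z_{\le i}$ satisfies a relation over $M$. Collect the powers of $z_i$. By minimality the resulting coefficients are nonzero, so there are finitely many possibilities for $z_i$ over $Mz_{<i}$.

Conversely let $z_i\in\acl(Mz_{<i})$ and $\rv(a)=z_{<i}$. By (V1) and model completeness, $z_i=\rv(b)$ with $b$ in the field $M(a)^{\rm alg}$. Take a nonzero polynomial $P$ over $M$ with $P(a,b)=0$. Its terms of least valuation give a relation.

Now let $\xi\notin\acl(A)$ and $\eta\notin\acl(A\xi)$. Choose $M\supset A$ over which this remains true. Then $(\xi,\eta)$ satisfies no relation over $M$. Neither does $(\eta,\xi)$, so $\xi\notin\acl(A\eta)$.
\end{proof}

Write $\dim(u/A)$ for the resulting dimension of a tuple $u$ from $\RV_0$. By compactness, a definable $U$ has a definable finite-to-one map to $\RV^n$ iff $\dim(u)\le n$ for all $u\in U$. As $\RV_0$ embeds definably in $\RV^2$, we may allow coordinates in $\RV_0$ in all our sets.

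\section{Some $C$-minimal geometry}\label{s3}

A set \emph{splits} a ball if it contains some but not all of its points. A ball is \emph{free over $A$} if it has no point in $\acl(A)$. Note that neither $\VF$ nor a ball is a finite union of smaller balls.

\begin{prop}\label{closed}
A closed ball algebraic over $A$ and finitely many elements of $\RV$ has a point in $\acl(A)$. In particular, $A^+$-definable points of $\VF$ lie in $\acl(A)$.
\end{prop}

\begin{proof}
We remove the parameters from $\RV$ one by one, and then apply (V3). So it suffices to show that a closed ball $b$ algebraic over $B\xi$, with $\xi\in\RV$, contains a closed ball algebraic over $B$. Choose a $B$-definable family $\Ff$ of closed balls with $b\in\Ff$, each of which is algebraic over $B$ and one element of $\RV$.

For $x\in\VF$, let $S_x$ be the set of $\eta\in\RV$ such that $x+\rv^{-1}(\eta)$ contains a member of $\Ff$. Every member not containing $x$ lies in such a ball.

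\smallskip\noindent\textbf{Claim 1.} $S_x$ is finite.

Otherwise take $\eta\in S_x\setminus\acl(Bx)$. Suppose $b'\in\Ff$ lies in $x+\rv^{-1}(\eta)$ and is algebraic over $B\xi'$. Then $\eta\in\acl(Bx\xi')$, so by exchange $\xi'$ and $b'$ are algebraic over $Bx\eta$. Hence the number $l\ge1$ of such $b'$ is finite. As $\eta$ is not algebraic, infinitely many of the disjoint open balls $x+\rv^{-1}(\eta')$ contain exactly $l$ members of $\Ff$. The union of these members is $Bx$-definable and splits all these balls. This contradicts (V0).

\smallskip\noindent\textbf{Claim 2.} Sets of pairwise disjoint members of $\Ff$ have bounded finite size.

By compactness $|S_x|\le N$ for some $N$ and all $x$. Pick points $x_i$ in many disjoint members. Color a triple $i<j<k$ according to whether $\rv(x_j-x_i)=\rv(x_k-x_i)$. Equality implies $v(x_j-x_k)>v(x_i-x_k)$, and so $\rv(x_j-x_k)\ne\rv(x_i-x_k)$. Ramsey's theorem gives a homogeneous subsequence of length $N+2$. Its first or its last term $x$ has $|S_x|>N$, a contradiction.

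\smallskip
Take disjoint $b_1,\dots,b_l\in\Ff$ with $l$ maximal. The members of $\Ff$ inside $b_i$ form a chain. By (V2) and o-minimality of $\G$, their intersection is a closed ball $c_i$. Every member of $\Ff$ meets some $b_i$, and every member meeting $b_i$ contains $c_i$. So the $c_i$ are exactly the minimal nonempty intersections of subfamilies of $\Ff$. They are therefore algebraic over $B$, and $b$ contains one of them.
\end{proof}

\begin{cor}\label{prep}
No $A^+$-definable set splits a ball that is free over $A$. Hence for $A$-definable $Z\subset\VF\times\RV_0^m$:
\begin{enumerate}
\item The fiber $Z_x\subset\RV_0^m$ is constant as $x$ ranges over a ball free over $A$.
\item Some finite $A$-definable $C\subset\VF$ \emph{prepares} $Z$, meaning that $Z_x$ is constant on each open ball disjoint from $C$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $Y\subset\VF$ be $A^+$-definable. By (V0), its characteristic function is an integral linear combination of $1$ and characteristic functions of balls. These functions are linearly independent, so the balls that occur are algebraic over the parameters of $Y$. If $Y$ splits $b$, one of them is properly contained in $b$. The closed ball of the same radius around it lies in $b$, and has a point in $\acl(A)$ by Proposition~\ref{closed}. This proves the first assertion and (1). Part (2) follows by compactness.
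\end{proof}

\section{Descent to $\RV$: objects}\label{s4}

For $\theta\in\RV$ put $\theta\Mm=\{y\in\VF:v(y)>v(\theta)\}$, and put $0\Mm=\{0\}$.

\begin{defn}
A \emph{disc over $A$} is an $A$-definable coset $D$ of $\theta\Mm$, where $\theta\in\RV_0\cap\dcl(A)$. Its \emph{dimension} $d(D)$ is $0$ if it is a point and $1$ if it is an open ball. A \emph{cell over $A$} is a disc $c+\rv^{-1}(\theta)$ with $c,\theta\in\dcl(A)$.

Let $X\subset\VF^n\times\RV_0^m$ be $A$-definable, $n\ge1$. Write its points as $(a,x,u)$, where $x$ is the last field coordinate. A \emph{slicing} of $X$ is an $A$-definable map $\rho:X\to\RV_0^k$ such that each nonempty set $\{(x,u):\rho(a,x,u)=t\}$ has the form $D_{a,t}\times\{u\}$, with $D_{a,t}$ a disc over $Aat$. These sets are the \emph{slices}; we identify them with the discs $D_{a,t}$. The pairs $(a,t)$ indexing them form the \emph{base} $X_\rho$.
\end{defn}

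It matters that $\theta$, and not only $v(\theta)$, is definable. By compactness the $\theta$ of $D_{a,t}$ can be taken to be an $A$-definable function of $(a,t)$, and likewise $c$ for cells. Two discs that meet are nested, so if $\rho,\rho'$ are slicings then so is $(\rho,\rho')$.

Given an $A$-definable $s:X_\rho\to\VF$, the \emph{cut of $\rho$ at $s$} is the slicing
\[
\rho^s=\bigl(\rho,\ \rv(x-s(a,\rho))\bigr).
\]
It leaves $D_{a,t}$ intact unless this slice is an open ball $s+\theta\Mm$, where $s=s(a,t)$. In that case it replaces it by the cells
\begin{equation}\label{cut}
\{s\}\qquad\text{and}\qquad s+\rv^{-1}(\theta\xi)\quad(\xi\in\RV^{>0}).
\end{equation}

\begin{lem}\label{slice}
Let $C\subset\VF^n$ be $A$-definable with finite fibers $C_a\subset\VF$, and let $h:X\to\RV_0^l$ be $A$-definable. Finitely many cuts turn any slicing of $X$ into one such that no open slice $D_{a,t}$ meets $C_a$, and $h$ is constant on each slice. Moreover $X$ has a slicing into cells with these properties.
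\end{lem}

\begin{proof}
Enlarge $C$ so that each $C_a$ prepares the graph of $h(a,\cdot,\cdot)$. Then the first property implies the second.

If $D_{a,t}\cap C_a=\{c_1,\dots,c_r\}$ with $r\ge1$, let $s(a,t)$ be the average of the $c_i$. Otherwise let $s(a,t)=0$. Since $\sum(c_i-s)=0$ and $r\ne0$ in $\kk$, the elements $\rv(c_i-s)$ cannot all be equal and nonzero. So the cut at $s$ lowers the maximal number of points of $C_a$ in an open slice. This number is bounded by compactness, and we repeat until it is $0$.

For the last statement, start from the slicing $(\rv(x),u)$ of $\VF^n\times\RV_0^m$. Extend $h$ by $0$, add to it the characteristic function of $X$, cut, and restrict to $X$.
\end{proof}

\begin{prop}\label{onto}
Every $X\in\VF[n]$ is in definable bijection with a finite disjoint union of sets $\LL(U,f)$, where $(U,f)\in\RV[k]$ and $k\le n$.
\end{prop}

\begin{proof}
Slice $X$ into cells $c(a,t)+\rv^{-1}(\theta(a,t))$, and append $u$ and $\theta(a,t)$ to $t$. Subtracting $c(a,t)$ identifies $X$ with
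\[
\{(a,t,y):(a,t)\in X_\rho,\ \rv(y)=\theta\},
\]
where $\theta$ is now a coordinate of $t$. Repeat with $X_\rho$; the old coordinates in $\RV_0$ are kept at each step. After $n$ steps we have a definable bijection $(x,u)\mapsto(x',u')$ from $X$ to a set
\[
\{(x',u')\in\VF^n\times U:\rv(x')=f(u')\},\qquad f:U\to\RV_0^n .
\]
By Proposition~\ref{closed}, $x\in\acl(x')$. Also $u\in\acl(x)$, so $u'\in\acl(x')$. Thus $f$ is finite-to-one. Now partition $U$ according to which coordinates of $f$ vanish, and delete those coordinates.
\end{proof}

\section{V-minimal geometry: images of discs}\label{s5}

\subsection{Atoms}
An \emph{atom over $A$} is a minimal nonempty $A^+$-definable subset of $\VF$.

\begin{lem}\label{atom}
\begin{enumerate}
\item An atom over $A$ is a cell over every $B\supset A$ over which it is definable.
\item If $c\in\acl(A)$ and the ball $c+\rv^{-1}(\xi)$ is free over $A$, then it is an atom.
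\item Let $b$ be an atom and $g:b\to\VF$ an $A^+$-definable map. Then $g(b)$ is an atom, and $g$ is constant or injective.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write the atom as $\{x:(x,u)\in Z\}$ with $Z$ $A$-definable. Slice $\VF$ over $A$ into cells so that the open ones avoid a set preparing $Z$. The atom is a union of slices, so it is a single slice $D_t$. Then $t\in\dcl(B)$.

(2) Slicing a finite $A$-definable set containing $c$ shows that $c$ is $A^+$-definable. So is the ball, and Corollary~\ref{prep} applies.

(3) Taking preimages shows that $g(b)$ is an atom. Slice $\{(g(x),x):x\in b\}$ into cells, and fix the index $t$ of one of its points. We obtain $\theta\in\RV_0$ and an $A^+$-definable partial function $c$ such that
\[
x\in c(g(x))+\rv^{-1}(\theta)\subset g^{-1}(g(x))
\]
holds for one $x\in b$, hence for all. If $\theta=0$ then $x=c(g(x))$, and $g$ is injective.

Suppose $\theta\ne0$. Two elements of $c(g(b))$ congruent modulo $\theta\Mm$ give the same cell. So they come from the same value of $g$, and are equal. Thus the atom $c(g(b))$ is not an open ball, and by (1) it is a point. Then $b$ lies in a single cell on which $g$ is constant.
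\end{proof}

\begin{prop}\label{discs}
Let $Y\subset\VF$ and $g:Y\to\VF$ be $A$-definable. There is a finite $A$-definable $C$ with the following property. For every $B\supset A$ and every disc $D\subset Y\setminus C$ over $B$, the map $g$ is constant or injective on $D$, and $g(D)$ is a disc over $B$.
\end{prop}

\begin{proof}
For $\theta\in\RV$ and $\theta'\in\RV_0$, let $\phi(x,\theta,\theta')$ say that $x+\theta\Mm\subset Y$, that $g$ is constant or injective on this ball, and that its image is $g(x)+\theta'\Mm$.

\smallskip\noindent\textbf{Claim.} If $b=x+\theta\Mm\subset Y$ is free over $A$, then $\phi(x,\theta,\theta')$ holds for some $\theta'\in\dcl(Ax\theta)$.

Let $\bar b$ be the closed ball of the same radius around $b$. If $\bar b$ has a point $c\in\acl(A)$, then $b=c+\rv^{-1}(\xi)$ for some $\xi$, and Lemma~\ref{atom} gives the claim.

Otherwise $\bar b$ is free, and so lies in $Y$. For $v(\xi)=v(\theta)$, the ball $b_\xi=x+\rv^{-1}(\xi)$ is a coset of $\theta\Mm$ in $\bar b$. Call $\xi$ \emph{good} if for some $\theta'\in\dcl(Ax\xi)$ we have $\phi(z,\theta,\theta')$ for all $z\in b_\xi$. By Lemma~\ref{atom} over $Ax$, $\xi$ is good whenever $b_\xi$ is free over $Ax$. So the remaining $\xi$ form a small set. This set is type-definable, hence finite. Thus $m\theta$ is good for some integer $m\ge1$. For the corresponding $\theta'$, the formula $\phi(z,\theta,\theta')$ holds on $b_{m\theta}$. By Corollary~\ref{prep} it holds on all of $\bar b$, in particular at $x$. This proves the claim.

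\smallskip
By compactness there are a finite set $C$ and a function $h$, both $A$-definable, such that $\phi(x,\theta,h(x,\theta))$ holds whenever $x+\theta\Mm\subset Y\setminus C$. Enlarge $C$ to prepare the graph of $h$. If $D=x+\theta\Mm$ is an open disc over $B$ in $Y\setminus C$, with $\theta\in\dcl(B)$, then $h(\cdot,\theta)$ is constant on $D$. Its value is therefore in $\dcl(B)$.
\end{proof}

\subsection{Plane sets}
An $A$-definable $P\subset\VF^2$ is a \emph{bicell over $A$}, of dimension $d$, if the following holds for both coordinate projections $\pi$. The image $\pi P$ is a disc over $A$, and the fiber above each $z\in\pi P$ is a disc over $Az$ of dimension $d-d(\pi P)$.

\begin{prop}\label{bicell}
For every $A$-definable $Z\subset\VF^2$ there is an $A$-definable $\rho:Z\to\RV_0^k$ such that each nonempty $\rho^{-1}(t)$ is a bicell over $At$.
\end{prop}

\begin{proof}
By compactness we may replace $Z$ by a fiber of any $A$-definable map to $\RV_0^l$, adding the value to $A$. Slicing into cells, we may thus assume
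\[
Z=\{(x,y):x\in Y,\ y\in g(x)+D\},
\]
where $g$ is $A$-definable and $D=\rv^{-1}(\theta)$ is a disc over $A$. Slice $Y$ into points and discs avoiding the set $C$ of Proposition~\ref{discs}. We may then assume that $Y$ is a disc on which $g$ is constant or injective. If $g$ is constant, $Z$ is a product of discs.

If $g$ is injective, treat $g^{-1}$ on $Y'=g(Y)$ in the same way. We may then assume that $Y'$ is a disc, and that over any $B\supset A$ the map $g^{-1}$ takes discs in $Y'$ to discs. In particular $Y$ is a disc with $d(Y)=d(Y')$. So the first projection is as required, with $d=d(Y')+d(D)$.

The second projection has image $Y'+D$, a disc of dimension $\max(d(Y'),d(D))$. Its fiber above $y$ is $g^{-1}(Y'\cap(y-D))$. The intersection is the smaller of the two discs, so the fiber is a disc over $Ay$ of dimension $\min(d(Y'),d(D))$.
\end{proof}

\section{Lifting from $\RV$ to $\VF$}\label{s6}

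\begin{lem}\label{root}
If $\eta\in\RV$ satisfies a relation $\sum_{j\in S}\rv(b_j)\eta^j=0$, then $\sum_{j\in S}b_jY^j$ has a root in $\rv^{-1}(\eta)$.
\end{lem}

\begin{proof}
After rescaling, $\eta=1$ and all $b_j$ are units. The polynomial then splits over the valuation ring, and its reduction vanishes at $1$.
\end{proof}

\begin{lem}\label{points}
Let $T$ be effective and $K=\VF\cap\acl(\emptyset)$. If $a\in(\VF^\times)^m$ and $\eta\in\RV\cap\acl(\rv(a))$, then $\rv^{-1}(\eta)$ has a point in the field $K(a)^{\rm alg}$.
\end{lem}

\begin{proof}
Passing to a subtuple, assume $\dim(\rv(a))=m$. Let $q$ be the type of $z=(\rv(a),\eta)$ over $\acl(\emptyset)$. We first show that $z$ satisfies a relation with algebraic coefficients.

Consider the relations, with any coefficient tuple $c$, that hold at some $z'\models q$ with $\dim(z'/c)=m$. They exist, by Lemma~\ref{rel} applied to a model over which $z$ has dimension $m$. Choose one with minimal support $S$, and normalize one coefficient to $1$. Take $z_1,z_2,\ldots\models q$ satisfying it, with $\dim(z_i/cz_{<i})=m$.

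Suppose an automorphism fixing all $z_i$ moves $c$ to $c'\ne c$. By the normalization $v(c')=v(c)$, so $c-c'$ gives a relation with smaller support at every $z_i$. Since $\dim(c'/c)$ is finite, $\dim(z_i/cc')=m$ for some $i$. This contradicts minimality. Hence $c\in\dcl(z_1,\dots,z_N)$ for some $N$, and
\[
\dim(c)+Nm=\dim(z_1,\dots,z_N)\le Nm .
\]
So $c$ is algebraic, and $z$ too satisfies the relation.

By effectivity, lift the coefficients to $K$, obtaining a polynomial $\sum_jP_j(X)Y^j$. As $\rv(a)$ is independent, it satisfies no relation with algebraic coefficients. So the leading terms in $P_j(a)$ do not cancel when $P_j\ne0$, and Lemma~\ref{root} applies to $\sum_jP_j(a)Y^j$.
\end{proof}

\begin{prop}\label{lift}
Let $T$ be effective and $(U,f),(U,g)\in\RV[n]$. Then there is a definable bijection $\LL(U,f)\to\LL(U,g)$.
\end{prop}

\begin{proof}
By compactness it suffices to find, for each $u\in U$, a $u$-definable bijection $\rv^{-1}(f(u))\to\rv^{-1}(g(u))$. The tuples $f(u),g(u)$ have the same algebraic closure. We can pass from one to the other, keeping this closure, by permutations and by replacing one entry at a time with an entry of $g(u)$. Indeed, first exchange a basis, and then replace the other entries.

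So consider tuples $(\zeta,\alpha)$ and $(\zeta,\beta)$ with the same algebraic closure, where $\alpha,\beta\in\RV$. Fix $z\in\rv^{-1}(\zeta)$ and let $A=\{z,\alpha,\beta\}$. By compactness again, we only need an $A$-definable bijection $\rv^{-1}(\alpha)\to\rv^{-1}(\beta)$.

For each $x\in\rv^{-1}(\alpha)$, Lemma~\ref{points} and averaging give an $Ax$-definable point of $\rv^{-1}(\beta)$. So there is an $A$-definable map $G:\rv^{-1}(\alpha)\to\rv^{-1}(\beta)$, and likewise one in the other direction. If one of the balls is not free over $A$, it follows that both have $A$-definable points. We then multiply by the ratio of these points. Otherwise both balls are atoms. Then $G$ is onto, and by Lemma~\ref{atom}(3) it is injective.
\end{proof}

\begin{lem}\label{eff}
For any $T$ there is $E\subset\VF$ such that $T_E$ is effective and every $E$-definable subset of $\RV^m$ is definable.
\end{lem}

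\begin{proof}
Well-order the definable $\xi\in\RV$. At stage $\xi$, adjoin a point of $\rv^{-1}(\xi)$ if this ball is free over the points adjoined so far. By Corollary~\ref{prep}(1), no new subset of $\RV^m$ becomes definable. Let $E$ be the resulting set. Every $E$-definable element of $\RV$ is definable, so it lifts to $\acl(E)$.

Let $\eta\in\RV$ be algebraic over $E$. Its conjugates $\eta_i$ have the same valuation, since $\G$ is ordered. Expanding $\prod_i(Y-\eta_i)$ gives a relation for $\eta$ with $E$-definable coefficients. By Lemma~\ref{root}, $\eta$ lifts to $\acl(E)$.

Finally let $b$ be an open ball algebraic over $E$. By (V3), the closed ball of the same radius around it has a point $c\in\acl(E)$. Either $c\in b$, or $b=c+\rv^{-1}(\eta)$ with $\eta$ algebraic over $E$. In both cases $b$ meets $\acl(E)$.
\end{proof}

\section{The kernel of $\LL$}\label{s7}

\subsection{Weighted sets}
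We will remove the field coordinates one at a time. A weight records how many open discs have been collapsed.

\begin{defn}
A \emph{weighted set over $\VF^n$} is a definable $X\subset\VF^n\times\RV_0^m$ with a definable map $w:X\to\Nn$ of finite range, such that
\[
\dim(u/x)\le w(x,u)\qquad\text{for all }(x,u)\in X .
\]
An isomorphism is a definable bijection preserving $w$ and the projection to $\VF^n$. The isomorphism classes form a semigroup $\Ww_n$ under disjoint union.

For $Z\in\Ww_n$, let $\be Z$ be $Z$, and let $\bp Z$ be $Z\times\RV^{>0}$, both with the weight raised by one. Let $\equiv$ be the semigroup congruence generated by the pairs $(\be Z,\,Z+\bp Z)$, and let $\overline\Ww_n$ be the quotient.
\end{defn}

Reading weight as degree, we have $\Ww_0=K_+\RV[*]$. There $\equiv$ is stable under multiplication, so it equals $\Isp$.

\subsection{One variable}
Let $X$ be a weighted set over $\VF^n$, $n\ge1$. From now on we require $w$ to be constant on each slice of a slicing, say with value $w_{a,t}$. Such slicings exist by Lemma~\ref{slice}, viewing $\Nn$ inside $\kk$. Give the point $(a,t)$ of the base the weight $w_{a,t}+d(D_{a,t})$.

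\begin{lem}\label{weight}
$X_\rho$ is a weighted set over $\VF^{n-1}$. If $D_{a,t}$ meets $\acl(a)$, then $\dim(t/a)\le w_{a,t}$.
\end{lem}

\begin{proof}
For every $x\in D_{a,t}$ we have $t=\rho(a,x,u)$, so $\dim(t/ax)\le\dim(u/ax)\le w_{a,t}$. This gives the second statement.

If $D_{a,t}$ is free over $a$, it is an atom, hence a cell $c+\rv^{-1}(\xi)$ over $at$. By Proposition~\ref{closed}, $c\in\acl(a)$; in particular the cell is open. By Corollary~\ref{prep}(1), every $ax$-definable subset of $\RV_0^k$ is $ac\xi$-definable. So $\dim(t/a\xi)\le w_{a,t}$, and $\dim(t/a)\le w_{a,t}+1$.
\end{proof}

\begin{prop}\label{one}
The rule $X\mapsto X_\rho$ defines a homomorphism $I_n:\overline\Ww_n\to\overline\Ww_{n-1}$, independent of the slicings chosen.
\end{prop}

\begin{proof}
First, a cut at $s$ does not change the class of the base. Let $Z$ be the set of $(a,t)$ whose slice is open and contains $s(a,t)$, with weight $w_{a,t}$. Since $s(a,t)\in\acl(a)$, Lemma~\ref{weight} shows that $Z$ is a weighted set. Let $Z'$ be the rest of $X_\rho$. By \eqref{cut},
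\[
X_\rho=Z'+\be Z\equiv Z'+Z+\bp Z=X_{\rho^s}.
\]

Now let $\rho,\rho'$ be two slicings. By Lemma~\ref{slice}, finitely many cuts take $\rho$ to a slicing $\sigma$ on whose slices $\rho'$ is constant. The same cuts take $(\rho,\rho')$ to $(\sigma,\rho')$. The latter has the same slices as $\sigma$, hence an isomorphic base. So $X_\rho\equiv X_{(\rho,\rho')}$, and by symmetry $X_\rho\equiv X_{\rho'}$.

If $F:X\to X'$ is an isomorphism, choose $\rho$ so that the $\RV_0$-coordinates of $F$ are constant on slices. Then $\rho\circ F^{-1}$ is a slicing of $X'$ with the same weighted base. So we have a map $\Ww_n\to\overline\Ww_{n-1}$, which is clearly additive. Finally, a slicing $\rho$ of $Z\in\Ww_n$ gives slicings of $\be Z$ and $\bp Z$ with bases $\be Z_\rho$ and $\bp Z_\rho$. So the map respects $\equiv$.
\end{proof}

\subsection{Several variables}
For $X\in\Ww_n$ put
\[
\int X=I_1\cdots I_n(X)\in K_+\RV[*]/\Isp .
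\]

\begin{prop}\label{fubini}
$\int X$ is unchanged by permutations of the field coordinates.
\end{prop}

\begin{proof}
Each $I_j$ commutes with permutations of the first $j-1$ coordinates. So it suffices to show, for every $n\geq2$, that $I_{n-1}I_n$ is unchanged by exchanging the last two.

Write the points of $X$ as $(a,x,y,u)$. By Proposition~\ref{bicell} and compactness, there is a definable $\rho:X\to\RV_0^k$, having $u$ and $w$ among its coordinates, such that each nonempty set
\[
\{(x,y,u):\rho(a,x,y,u)=t\}
\]
is $P_{a,t}\times\{u\}$ for a bicell $P_{a,t}$ over $at$. Then $\rho$ is a slicing of $X$ in the variable $y$, and $(a,x,t)\mapsto t$ is a slicing of its base in the variable $x$. So $I_{n-1}I_n(X)$ is the set of these pairs $(a,t)$, weighted by $w$ plus the dimension of $P_{a,t}$. This description is symmetric in $x$ and $y$.
\end{proof}

We regard objects of $\VF[n]$ as weighted sets of weight $0$.

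\begin{prop}\label{inv}
If $X\in\VF[n]$ and $X'\in\VF[n']$ are in definable bijection, then $\int X=\int X'$. For $(U,f)\in\RV[n]$ we have $\int\LL(U,f)=[U]_n$.
\end{prop}

\begin{proof}
Let $G\in\VF[n+n']$ be the graph of the bijection. It has finite fibers over $\VF^n$. So when we integrate out the last $n'$ coordinates, all slices are points. The result has weight $0$ and is in definable bijection with $G$ over $\VF^n$, so it is isomorphic to $X$. Thus $\int G=\int X$. By Proposition~\ref{fubini} we may integrate in the other order, which gives $\int G=\int X'$.

For the second statement, use the slicing $\rho=u$ at each of the $n$ steps.
\end{proof}

\section{Definable sets over $\VF$ and $\RV$: the main theorem}\label{s8}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{lift}, applied to each effective $T_E$, the map $\LL:K_+\RV[*]\to\Ke\VF$ is well defined. It respects sums and products. It factors through $\Isp$, because $x\mapsto x-1$ takes $1+\Mm$ onto $\{0\}\cup\rv^{-1}(\RV^{>0})$. By Proposition~\ref{onto}, it takes the part of degree $\le n$ onto $\Ke\VF[n]$.

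Suppose $\LL U$ and $\LL U'$ are effectively isomorphic, where $U,U'\in K_+\RV[*]$. Take $E$ as in Lemma~\ref{eff}. Then $\LL U$ and $\LL U'$ are in $E$-definable bijection, and Proposition~\ref{inv} for $T_E$ gives
\[
U=\int\LL U=\int\LL U'=U'\pmod{\Isp}.
\]
But $T_E$ and $T$ have the same semiring $K_+\RV[*]$, and hence the same $\Isp$.
\end{proof}

Since $\be Z$ and $Z+\bp Z$ have the same top degree, an $\Isp$-equivalence between elements of degree $\le n$ involves only such elements. So the isomorphism $K_+\RV[\le n]/\Isp\cong\Ke\VF[n]$ holds with the congruence generated inside degree $\le n$.

\begin{rem}
For effective $T$, one can replace $\VF[n]$ by the definable subsets of varieties of dimension $\le n$ over $L_0=\VF\cap\dcl(\emptyset)$. Such a set has a definable finite-to-one map to $\VF^n$. Slicing the graph of this map, as in Proposition~\ref{inv}, gives an isomorphic object of $\VF[n]$. Conversely, for $(x,u)\in\LL(U,f)$, Lemma~\ref{points} and averaging lift $u$ to an $xu$-definable tuple in $L_0(x)^{\rm alg}$. By compactness, $\LL(U,f)$ embeds definably in a variety of dimension $\le n$.
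\end{rem}

\section{The Grothendieck semiring of $\RV$}\label{s9}

\subsection{Generic fibers}
We record three consequences of the results quoted in \S\ref{s2}.
\begin{itemize}
\item[(a)] For any homomorphism $\chi:\G/\G(M)\to\kk^\times$, the map $\xi\mapsto\chi(v(\xi))\xi$ preserves every $M$-definable subset of $\RV^m$. Indeed it is an automorphism of the sequence $\kk^\times\to\RV\to\G$ fixing $\RV(M)$.
\item[(b)] A subset of $\G^r$ that is definable with parameters and has finitely many conjugates is defined by linear inequalities over $\G_0$. Indeed its code is an algebraic tuple of an ordered set.
\item[(c)] For $u\in\RV^m$ we have $\G\cap\dcl(u)=\G_0+\sum_i\Qq v(u_i)$. Indeed by orthogonality a definable map to $\G$ takes finitely many values on each fiber of $v$, and (b) applies to the resulting finite correspondence.
\end{itemize}

Call $\gamma\in\G^r$ \emph{generic} if its entries are linearly independent modulo $\G_0$. They then remain independent modulo $\G(M)$ for a suitable $M$.

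Call a definable $Y\subset\G^r$ \emph{thin} if it has no generic point. By compactness, a thin set is covered by finitely many hyperplanes $\nu\cdot\gamma=c$, with $\nu\in\Zz^r$ primitive and $c\in\G_0$. So it is a finite disjoint union of $GL_r(\Zz)$-images of sets $\{c\}\times Y'$.

\begin{lem}\label{gen}
Let $\alpha\in\G_0^m$.
\begin{enumerate}
\item Let $Z\subset v^{-1}(\alpha)\times\RV^r$ be definable. Outside the preimage of a thin subset of $\G^r$, it is a finite disjoint union of sets $X_i\times v^{-1}(Y_i)$ with $X_i,Y_i$ definable.
\item Let $v(x)=\alpha$, and let $y\in\RV^r$ with $v(y)$ generic. Then every $\eta\in\RV\cap\dcl(xy)$ has the form $cy^\nu$, with $\nu\in\Zz^r$, $c\in\dcl(x)$ and $v(c)\in\G_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $Y$ be the set of $\gamma$ such that the fiber $Z_y\subset v^{-1}(\alpha)$ is the same for all $y\in v^{-1}(\gamma)$. For generic $\gamma$ and suitable $M$, the maps in (a) fix $v^{-1}(\alpha)$ pointwise and act transitively on $v^{-1}(\gamma)$. So the complement of $Y$ is thin. By orthogonality, only finitely many fibers $X_i$ occur above $Y$. The corresponding parts $Y_i$ of $Y$ are definable by (b), and hence so are the $X_i$.

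(2) Let $\gamma=v(y)$ and $\eta=h(x,y)$, with $h$ definable. By (c), $v(\eta)=\beta+\nu\cdot\gamma$ with $\beta\in\G_0$ and $\nu\in\Qq^r$. Suppose $\nu\notin\Zz^r$. Since $\kk^\times$ contains $\Qq/\Zz$, some $\chi$ as in (a) is trivial on the $\gamma_i$ but not on $v(\eta)$. It fixes $x,y$ and moves $\eta$, which is impossible. So $\nu\in\Zz^r$. Now apply (1) to the set of $((x',c),y')\in v^{-1}(\alpha,\beta)\times\RV^r$ with $h(x',y')=cy'^\nu$. It shows that $\eta y^{-\nu}\in\dcl(x)$.
\end{proof}

\subsection{Decomposition into $\RES$ and $\G$}

\begin{proof}[Proof of Theorem~\ref{tensor}]
Fix a degree $n$. A \emph{box of rank $r$} is a set $X\times v^{-1}(Y)$, where $Y\subset\G^r$ is definable and $X\in\RES[n-r]$ lies in one fiber of $v$. Its \emph{symbol} is $[X]\otimes[Y]\in\mathcal S$.

For surjectivity, let $Z\subset v^{-1}(\alpha)\times\RV^r$ be definable of dimension $\le n$. The nonempty products in Lemma~\ref{gen}(1) are boxes, since fibers of $v$ in $\RV^r$ have dimension $r$. The rest of $Z$ lies above a thin set. After a partition and monomial changes of variables, it consists of subsets of sets $v^{-1}(\alpha,c)\times\RV^{r-1}$. We conclude by induction on $r$.

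The kernel contains $J$: given $c:X\to v^{-1}(\beta)$, use the bijection $(x,y)\mapsto(x,c(x)y)$.

Conversely, let $F:U\to U'$ be a definable bijection between finite disjoint unions of boxes of rank $\le r$. We show by induction on $r$ that the sums of their symbols agree modulo $J$. Call a point $(x,y)$ \emph{generic} if its box has rank $r$ and $v(y)$ is generic. By (c), $F$ and $F^{-1}$ preserve generic points. By Lemma~\ref{gen}(2), applied to $F$ and $F^{-1}$, each generic point lies in a definable set that is mapped into a single box by a formula
\[
F(x,y)=(\phi(x),\,c(x)y^N).
\]
Here $\phi$ and $c$ are definable, $\phi$ is injective, $v(c(x))=\beta$ is constant, and $N\in GL_r(\Zz)$.

By compactness finitely many such sets cover the generic points, and we may take them disjoint. By Lemma~\ref{gen}(1) we may take them to be boxes $X\times v^{-1}(Y)$. The image of such a box is the box $\phi(X)\times v^{-1}(NY+\beta)$, which has the same symbol modulo $J$.

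Remove these boxes from $U$ and their images from $U'$. What remains is again a finite disjoint union of boxes, and symbols add up by bilinearity. If $r=0$, nothing remains. Otherwise each remaining box of rank $r$ has thin $Y$. The identity
\[
[X]\otimes[\{c\}\times Y']=[X\times v^{-1}(c)]\otimes[Y']
\]
replaces it by an isomorphic union of boxes of rank $r-1$ with the same total symbol, and the induction applies. The last assertion of the theorem now follows from Theorem~\ref{main}.
\end{proof}

\begin{example}\label{ex}
Let $T$ be $\ACVF$ over $\mathbb C((t))$, so that $\Lambda=\Zz$ and $\G_0=\Qq$. Let $X=\{\xi:\xi^2=\rv(t)\}\in\RES[0]$. Since $X\subset v^{-1}(1/2)$, the elements
\[
s_1=[X]\otimes[(0,\tfrac14)],\qquad s_2=[X]\otimes[(\tfrac12,\tfrac34)]
\]
have the same image under $\LL$. We show that the relation $\be\sim1+\bp$ alone, with $\bp=[(0,\infty)]_1$, does not identify them in $\mathcal S$.

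Define an additive function $\mu$ on definable subsets of $\G$, vanishing on points, by
\[
\mu((a,b))=\sin2\pi b-\sin2\pi a,\qquad\text{where }\sin(\pm\infty):=0 .
\]
It is invariant under $GL_1(\Zz)\ltimes\Zz$. Map $K_+\RES[*]$ and $K_+\G[*]$ to $\mathbb R[\delta]/(\delta^2)$ as follows. In degree $0$, count points. Send $Y\in\G[1]$ to $\mu(Y)\delta$. Send all other homogeneous elements to $0$. These two homomorphisms agree on $K_+\G^{\rm fin}[*]$, so they define one on $\mathcal S$. Let $\lambda$ be its coefficient of $\delta$.

The congruence in question is generated by steps $s+\be z\leftrightarrow s+z+\bp z$, which preserve the top degree. In a chain starting from $s_1$, every $z$ therefore has degree $0$. Then $\lambda(\be z)=\lambda(z)=0$, and $\lambda(\bp z)=0$ because $\mu((0,\infty))=0$. So $\lambda$ is constant along the chain. But $\lambda(s_1)=2$ and $\lambda(s_2)=-2$.
\end{example}

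\end{document}
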